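\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bM}{\mathbb M}
\newcommand{\Mbar}{\overline{\mathbb M}}
\newcommand{\Xbar}{\overline X}
\newcommand{\cD}{\mathcal D}
\newcommand{\Dt}{\widetilde{\mathcal D}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
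\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title[Vector-valued modular forms for signature (2,10)]
{Vector-valued modular forms for the even unimodular lattice of signature (2,10)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the structure theorem of Hashimoto and Ueda from characters to algebraic representations of the orthogonal group. Modular forms with values in an irreducible representation constitute a free module over the ring of scalar forms if the Young diagram contains none of $(7)$, $(5,5)$, and $(3,3,3,3)$, and freeness fails for each of these three diagrams. The proof identifies the obstructions to freeness with coherent cohomology, which is controlled by invariants of the Weyl group of $E_8$ and by automorphic representations of small weight.
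\end{abstract}

\maketitle

\section{Introduction}

Let $P=U\perp E_8$ and $Q=U\perp P$ be the even unimodular lattices of signature $(1,9)$ and $(2,10)$, and set $V=Q\otimes\bC$. Let $\Dt$ be a connected component of $\{z\in V\mid (z,z)=0,\ (z,\bar z)>0\}$, let $\cD=\Dt/\bC^\times$, and let $\Gamma\subset O(Q)$ be the stabilizer of $\Dt$. A \emph{modular form} of weight $k\in\bZ$ with values in an algebraic representation $\rho$ of $O(V)$ is a holomorphic map $f\colon\Dt\to\rho$ such that
\[
 f(\alpha z)=\alpha^{-k}f(z),\qquad f(\gamma z)=\gamma f(z)
 \qquad(\alpha\in\bC^\times,\ \gamma\in\Gamma).
\]
We write $A(\rho)=\bigoplus_kA_k(\rho)$ for the graded space of these forms.

By a theorem of Looijenga \cite{Lo}, the ring $R=A(1)$ is a polynomial ring in forms $t_i$ whose weights $i$ run through
\[
 \mathbf w=(4,10,12,16,18,22,24,28,30,36,42).
\]
Hashimoto and Ueda \cite{HU} identified the orbifold $\bM=[\cD/\Gamma]$, in codimension one, with a root stack over the weighted projective stack $\bP=\bP(\mathbf w)$. They deduced that the ring of modular forms with characters is
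\begin{equation}\label{eq:HU}
 A(1)\oplus A(\det)=R[s_{252}]/(s_{252}^2-\Delta_T),
\end{equation}
where $s_{252}$ has weight $252$ and its divisor is the sum of the mirrors of the $(-2)$-reflections. Dieckmann, Krieg and Woitalla \cite{DKW} described the generators explicitly, and Nagano and Ueda \cite{NU} treated the characters in signature $(2,18)$.

According to \eqref{eq:HU}, the $R$-module $A(\rho)$ is free when $\dim\rho=1$. For $SL_2(\bZ)$, freeness persists for representations of higher dimension (see Marks and Mason \cite{MM}, and \cite{LWZ} for recent developments). Vector-valued Siegel modular forms of degree two have been studied through covariants of binary sextics \cite{CFG}, and Ma \cite{Ma} developed the general theory for $O(2,n)$. We are not aware of an earlier structure theorem for $\Gamma$ beyond characters.

An irreducible representation of $O(2n,\bC)$ restricts to $SO(2n,\bC)$ with highest weights $(\lambda_1,\dots,\lambda_{n-1},\pm\lambda_n)$ for a partition $\lambda$, which we call its \emph{shape}. The shape determines the representation up to a twist by $\det$. We call a partition, or a representation of that shape, \emph{small} if
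\[
 \lambda_1\le6,\qquad\lambda_2\le4,\qquad\lambda_4\le2.
\]
Equivalently, its Young diagram contains none of
\begin{equation}\label{eq:three}
 (7),\qquad(5,5),\qquad(3,3,3,3).
\end{equation}
The group $O(V)$ has $528$ small irreducible representations, including the two characters. Our main result says that \eqref{eq:three} is the exact list of minimal shapes for which freeness fails.

\begin{theorem}\label{th:main}
Let $\rho$ be an irreducible algebraic representation of $O(V)$.
\begin{enumerate}
\item If $\rho$ is small, then $A(\rho)$ is a free $R$-module of rank $\dim\rho$. The weights of a basis add up to $252\,m(\rho)$, where $m(\rho)$ is the multiplicity of the eigenvalue $-1$ of a reflection on $\rho$.
\item If the shape of $\rho$ is one of \eqref{eq:three}, then $A(\rho)$ is not free. Moreover, $A(\rho)$ is free for only finitely many $\rho$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cr:main}
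Each of $A(V^{\otimes m})$ and $A(\Sym^mV)$ is free if and only if $m\le6$. The module $A((\bigwedge V)^{\otimes r})$ is free if and only if $r\le2$.
\end{corollary}

The proof passes through vector-valued modular forms in the sense of \cite{Ma}. Let $\cL$ be the tautological line bundle on $\cD$ and $\cE=\cL^\perp/\cL$. A representation $\tau$ of $O(10,\bC)$, applied to the orthogonal bundle $\cE$, gives a bundle $\cE_\tau$ and an $R$-module $A(\tau)=\bigoplus_kH^0(\bM,\cE_\tau\otimes\cL^k)$.

\begin{theorem}\label{th:tau}
Let $\tau$ be an irreducible representation of $O(10,\bC)$ of shape $\lambda$.
\begin{enumerate}
\item If $\tau$ is small, then $A(\tau)$ is free, unless $\tau=\bigwedge^p\bC^{10}$ with $1\le p\le9$. In that case $A(\tau)$ is a shift of the $(p+1)$-st syzygy module of $R/R_+$.
\item If $\lambda$ is one of \eqref{eq:three}, or if $\lambda_1>122$, then $A(\tau)$ is not free.
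\item For every $\tau$, all generators of all terms of the minimal free resolution of $A(\tau)$ have weight at most $252+\lambda_1$.
\end{enumerate}
\end{theorem}

In the first cases we also find the individual weights. The ring \eqref{eq:HU} reappears in exterior degrees $0$ and $12$.

\begin{theorem}\label{th:explicit}
The algebra $A(\bigwedge V)$ is the exterior algebra over $R$ on twelve $V$-valued forms of weights
\[
 -1,\ 5,\ 11,\ 13,\ 17,\ 19,\ 23,\ 25,\ 29,\ 31,\ 37,\ 43.
\]
Up to constants, their product is $s_{252}$ and their Gram determinant is $\Delta_T$. If $a(u)=u^{-1}+u^5+\dots+u^{43}$ is the generating function of these weights, then the generating function of the weights of a basis of $A(V\otimes V)$ is $a(u)(a(u)+u-u^{43})$.
\end{theorem}

We do not determine the finite set of non-small shapes with a free module. In the setting of Theorem \ref{th:tau} this set is not empty (Remark \ref{rm:65}).

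Theorems \ref{th:main}(1) and \ref{th:tau}(1), and the freeness statements deduced from them, use the results of \cite{CZ,CL,Ta} recalled in Section \ref{sc:aut}. These rest on Arthur's classification \cite{Ar}, whose remaining inputs are supplied in the preprints \cite{AGIKMS,HD}. For a related use of automorphic representations on orthogonal modular varieties, see Horinaga and Ma \cite{HM}.

Section \ref{sc:bundles} translates freeness into the vanishing of coherent cohomology. Section \ref{sc:boundary} computes the contribution of the boundary, which gives the negative statements and the bound on weights. Section \ref{sc:aut} deals with the discrete spectrum, and Section \ref{sc:vanishing} completes the proofs of Theorems \ref{th:main} and \ref{th:tau}. Theorem \ref{th:explicit} is proved in Section \ref{sc:explicit}.

\section{Automorphic vector bundles}\label{sc:bundles}

An \emph{automorphic bundle} $\cV$ is the bundle on $\bM$ defined by an $O(V)$-equivariant vector bundle on the quadric containing $\cD$. We set
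\[
 \cV(k)=\cV\otimes\cL^k,\qquad \cV^\dagger=\cV^\vee\otimes\det,\qquad A(\cV)=\bigoplus_kH^0(\bM,\cV(k)).
\]
The irreducible automorphic bundles are the $\cE_\tau(k)$. For example, $\Omega^1_\bM=\cE(1)$ and $\omega_\bM=\cL^{10}\otimes\det$. A representation $\rho$ of $O(V)$ gives a flat bundle $\cV_\rho$ with $A(\cV_\rho)=A(\rho)$. Its Hodge filtration has irreducible subquotients $\cE_\tau(r)$, where $\tau$ runs through the constituents of $\rho|_{O(10)}$. If $\rho$ has shape $\nu$, the branching rule says that their shapes are the partitions $\lambda$ with
\begin{equation}\label{eq:branch}
 \nu_i\ge\lambda_i\ge\nu_{i+2}\qquad(1\le i\le5,\ \nu_7=0).
\end{equation}

The Baily--Borel boundary $B\subset\bP$ consists of one curve and one point, and has codimension $9$. The subgroup $W\subset O(P)$ preserving the positive cone is the Coxeter group of type $T_{2,3,7}$. Its chambers are unimodular simplicial cones with exactly one isotropic edge. They define a smooth projective toroidal compactification $\Xbar$ of $\cD/\Gamma(3)$, where $\Gamma(3)$ is the principal congruence subgroup of level three. Set $\Mbar=[\Xbar/(\Gamma/\Gamma(3))]$, and let $\partial$ be its reduced boundary. We use the same symbol for an automorphic bundle and for its canonical extension to $\Mbar$. Then $\omega_{\Mbar}(\partial)=\cL^{10}\otimes\det$, and the $t_i$ define a morphism $\beta\colon\Mbar\to\bP$ with $\beta^*\cO(1)=\cL$.

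\begin{proposition}\label{pr:saito}
One has $R^i\beta_*\cV(-\partial)=0$ for $i>0$ and every automorphic bundle $\cV$. If $\cV=\cE_\tau(k)$ and $k>\lambda_1+10$, then $H^i(\bP,\beta_*\cV(-\partial))=0$ for $i>0$.
\end{proposition}

\begin{proof}
We may assume $\cV=\cE_\tau(k)$. Then
$\cV(-\partial)=\omega_{\Mbar}\otimes F\otimes\cL^{k-10-\lambda_1}$,
where $F=\cE_{\tau\otimes\det}(\lambda_1)$ is the smallest step of the Hodge filtration of a flat bundle of shape $(\lambda_1,\lambda_1,\lambda_2,\dots,\lambda_5)$. Let $f$ be the birational morphism from $\Xbar$ to the Baily--Borel compactification of $\cD/\Gamma(3)$. By Saito \cite{Sa}, the sheaves $R^if_*(\omega_{\Xbar}\otimes F)$ are torsion-free, and have no higher cohomology after a twist by an ample line bundle. In particular, they vanish for $i>0$. The target of $f$ is finite over $\bP$, so both claims follow by taking invariants under $\Gamma/\Gamma(3)$.
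\end{proof}

The first assertion below is a case of Lan's higher Koecher principle \cite{La}.

\begin{proposition}\label{pr:ext}
The restriction $H^i(\Mbar,\cV)\to H^i(\bM,\cV)$ to analytic cohomology is bijective for $i\le7$. The module $A(\cV)$ is finitely generated and reflexive, has the same rank as $\cV$, and satisfies
\[
 \Ext^i_R(A(\cV^\dagger),R)_{k-252}\cong H^i(\bM,\cV(k))\qquad(0\le i\le7).
\]
\end{proposition}

\begin{proof}
Grothendieck duality and Proposition \ref{pr:saito} give $R\beta_*\cV\cong R\mathcal Hom(\mathcal S,\omega_\bP)$, where $\mathcal S=\beta_*\cV^\dagger(10)(-\partial)$. Hence $\beta_*\cV$ is coherent and reflexive. The local cohomology of $\omega_\bP$ along $B$, algebraic or analytic, vanishes in degrees less than $9$. The same then holds for $R\beta_*\cV$. This proves the first assertion, finite generation and reflexivity.

The $t_i$ identify $\Dt/\Gamma$ with the complement in $\bC^{11}$ of the cone over $B$. This quotient is smooth, so stabilizers of points of $\Dt$ are generated by reflections, and the quotient map is flat. Thus $\beta_*\cV$ is locally free of the same rank as $\cV$ outside $B$.

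Near a general point of a mirror $\{\zeta=0\}$, choose a frame of $\cV$ consisting of even sections $e_a$ and odd sections $e'_b$ for the reflection $\zeta\mapsto-\zeta$. The invariant sections of $\cV$ and $\cV^\dagger$ have local bases
\begin{equation}\label{eq:local}
 \{e_a,\ \zeta e'_b\}\qquad\text{and}\qquad\{\zeta e_a^\vee,\ e_b'^{\vee}\}.
\end{equation}
Therefore the pairing $A(\cV)\times A(\cV^\dagger)\to A(\det)=Rs_{252}$ is perfect in codimension one, and hence perfect. The dual of a graded free resolution of $A(\cV^\dagger)$ now resolves $\beta_*\cV(252)$ on $\bP\setminus B$. Since $H^0(\bP\setminus B,\cO(k))=R_k$ and $H^i(\bP\setminus B,\cO(k))=0$ for $1\le i\le7$, the formula follows.
\end{proof}

\begin{corollary}\label{cr:criterion}
If $A(\cV)$ is free, then $H^i(\bM,\cV(k))=0$ for $1\le i\le7$ and all $k$. Conversely, if $H^i(\bM,\cV(k))=H^i(\bM,\cV^\dagger(k))=0$ for $1\le i\le5$ and all $k$, then $A(\cV)$ is free.
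\end{corollary}

\begin{proof}
The first claim is immediate. For the second, let $M=A(\cV)$ and let $F_\bullet$ be a free resolution of its dual $M^*$. The sequence $0\to M\to F_0^*\to\dots\to F_6^*$ is exact, so the projective dimension $d$ of $M$ is at most $11-7=4$. Since $\Ext^d_R(M,R)\ne0$, the hypothesis forces $d=0$.
\end{proof}

We will also use the usual determinant criterion for modules of covariants.

\begin{lemma}\label{lm:det}
Homogeneous forms $f_1,\dots,f_{\dim\rho}\in A(\rho)$ are a basis if and only if their determinant is a non-zero constant multiple of $s_{252}^{m(\rho)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:local}, every such determinant lies in $Rs_{252}^{m(\rho)}$. Cramer's rule then gives sufficiency. A basis of $A(\rho)$ is also a local basis, so its determinant has the same divisor as $s_{252}^{m(\rho)}$.
\end{proof}

\section{Cohomology of the boundary}\label{sc:boundary}

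Write $\partial=\partial_0+\partial_1$, where $\partial_0$ is the union of the components lying over the zero-dimensional cusp. There is an exact sequence
\begin{equation}\label{eq:boundary}
 0\to\cV(-\partial_0)|_{\partial_1}\to\cV|_\partial\to\cV|_{\partial_0}\to0.
\end{equation}
The divisor $\partial_1$ has a projection $\phi$ to the compactified modular curve $C=[X(3)/SL_2(\bZ/3)]$. We denote the Hodge bundle of $C$ by $\omega$ and its reduced cusp by $\infty$. Let $W_8=O(E_8)$, and let $\fu\cong E_8\otimes\bC$ be the nilradical of the stabilizer in $\mathfrak{so}(P\otimes\bC)$ of an isotropic line in $U\subset P$. The kernels of $\det$ on $\Gamma$, $W$ and $W_8$ are denoted by $S\Gamma$, $SW$ and $SW_8$.

The next lemma is an explicit case of the computations of Harris and Zucker \cite{HZ}. We always assume $k\equiv\sum\lambda_i\bmod2$, since otherwise $-1\in\Gamma$ kills all cohomology.

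\begin{lemma}\label{lm:boundary}
Let $\cV=\cE_\tau(k)$.
\begin{enumerate}
\item One has $H^i(\partial_0,\cV)\cong H^i(W,\tau)$.
\item The sheaf $R^i\phi_*(\cV(-\partial_0)|_{\partial_1})$ is locally free of rank $\dim H^i(\fu,\tau)^{W_8}$. For $i=0$, it is $(\tau^\fu)^{W_8}\otimes\omega^{k+\lambda_1}(-\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the toric variety of the Coxeter fan, let $Z$ be the union of the divisors attached to non-isotropic rays. Then $\partial_0=[Z/((P/3P)\rtimes\pm W)]$, and $\cV$ pulls back to $\tau\otimes\cO_Z$. All closed strata of the normal crossing divisor $Z$ are complete toric varieties. Its dual complex is a deformation retract of hyperbolic $9$-space, by retracting each chamber away from its ideal vertex. Thus $H^\bullet(Z,\cO)=\bC$, which gives (1).

(2) A component of the inverse image of $\partial_1$ in $\Xbar$ is a smooth compactification $\phi\colon\cK\to X(3)$ of the tensor product of $E_8$ with the universal elliptic curve. Adjunction gives $\omega_\cK(\partial_0)=\phi^*\omega^{10}$. By Koll\'ar \cite[Theorem 2.6]{Ko}, $R^i\phi_*\omega_{\cK/X(3)}$ is the canonical extension of the Hodge bundle of type $(8,i)$. Hence
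\[
 R^i\phi_*\cO_\cK(-\partial_0)\cong\textstyle\bigwedge^i\fu^\vee\otimes\omega^{-i}(-\infty).
\]
The bundle $\cE|_\cK$ has a filtration with subquotients $\omega$, $E_8\otimes\cO$, $\omega^{-1}$ \cite[Chapter 8]{Ma}. It induces a filtration of $\cV|_\cK$ with subquotients $\tau_r\otimes\omega^{k+r}$, where $\tau=\bigoplus_r\tau_r$ is the grading in which $\fu$ has degree one. We obtain a spectral sequence whose first page consists of the bundles
\[
 \textstyle\bigwedge^i\fu^\vee\otimes\tau_r\otimes\omega^{k+r-i}(-\infty).
\]
On a smooth fiber, $\cV$ is the flat bundle on which the period lattice acts unipotently through $\exp\fu$. Its Dolbeault cohomology is computed by translation-invariant forms, and these form the Chevalley--Eilenberg complex $\bigwedge\fu^\vee\otimes\tau$, graded by $r-i$. So the first differential is the constant Chevalley--Eilenberg differential, and the second page is locally free. The later differentials vanish generically, hence everywhere. Taking invariants under $W_8$ and the translations, which act trivially, proves (2).
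\end{proof}

For a shape $\lambda=(\lambda_1,\dots,\lambda_5)$ and $0\le i\le4$, set
\begin{align*}
 \ell(\lambda)&=\{\lambda_1+4,\ \lambda_2+3,\ \lambda_3+2,\ \lambda_4+1,\ \lambda_5\},\\
 \lambda^{(i)}&=(\lambda_1+1,\dots,\lambda_i+1,\lambda_{i+2},\dots,\lambda_5).
\end{align*}
By Kostant's theorem \cite{Kos}, the $SO(8)$-modules $H^i(\fu,\tau)$ and $H^{8-i}(\fu,\tau)$ are non-zero, and their constituents have highest weight $\lambda^{(i)}$ up to the sign of the last coordinate. The infinitesimal characters of the $\lambda^{(i)}$ are the five four-element subsets of $\ell(\lambda)$.

Chenevier and Renard \cite[Table 3]{CR} computed the $SW_8$-invariants in representations of $SO(8)$ from the Weyl character formula. Up to the sign of the last coordinate, the highest weights $\mu$ with $\mu_1\le7$ which admit a non-zero invariant are
\begin{equation}\label{eq:table}
 0,\quad(4,4,4,4),\quad(6,6,0,0),\quad(6,6,6,6),\quad(7,7,3,3),\quad(7,7,7,7).
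\end{equation}
The weight $(8,0,0,0)$ admits one as well, namely the harmonic invariant of degree eight. If $\lambda$ is small, then $\mu=\lambda^{(i)}$ satisfies $\mu_1\le7$, $\mu_2\le5$ and $\mu_4\le3$. This gives the following:

\begin{lemma}\label{lm:E8}
If $\lambda$ is small, then $\lambda^{(i)}$ admits no $SW_8$-invariant, unless $i=0$ and $\lambda_2=0$.
\end{lemma}

\begin{proposition}\label{pr:nonfree}
Let $\tau$ have shape $\lambda$, and suppose that $\lambda^{(i)}$ admits a non-zero $SW_8$-invariant for some $1\le i\le4$. Then $A(\tau)$ is not free, and neither is $A(\rho)$ if $\rho|_{O(10)}$ contains $\tau$.
\end{proposition}

\begin{proof}
Let $\cV$ be $\cE_\tau$ or $\cV_\rho$. It is self-dual, so twisting by $\det$ replaces $A(\cV)$ by a shift of its dual. We may therefore assume $H^i(\fu,\tau)^{W_8}\ne0$.

An isotropic vector $e\in Q$ gives a splitting $V\otimes\cO=\cL\oplus\cE\oplus\cO e$ of the Hodge filtration, which is equivariant under the stabilizer of $e$ and compatible with canonical extensions. So $\cE_\tau$ is a $W_8$-equivariant direct summand of $\cV$ on each smooth fiber of $\phi$. Proposition \ref{pr:saito} and Lemma \ref{lm:boundary} give $R^i\beta_*\cV=R^i\beta_*(\cV|_\partial)\ne0$. Hence $H^i(\Mbar,\cV(k))\ne0$ for some large $k$, and Corollary \ref{cr:criterion} applies.
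\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main}(2) and \ref{th:tau}(2)]
Proposition \ref{pr:nonfree} applies to the shapes \eqref{eq:three}, because
\[
 (7)^{(1)}=(8,0,0,0),\qquad(5,5)^{(2)}=(6,6,0,0),\qquad(3,3,3,3)^{(4)}=(4,4,4,4).
\]

The normalized character of a non-central element of $SO(8)$ tends to zero as the highest weight $\mu$ tends to infinity \cite{Rag}. Averaging over $SW_8$, we see that all but finitely many $\mu$ with even $\sum\mu_i$ admit an invariant. Let $\rho$ have shape $\nu\ne0$. Put $\lambda=(\nu_1,\dots,\nu_5)$, and let $\lambda'$ be obtained by removing a box from its last non-zero row, say the $n$-th. Both satisfy \eqref{eq:branch}. Choose $i\in\{1,2\}$ with $i+1\ne n$. Then $\lambda^{(i)}$ and $\lambda'^{(i)}$ have sums of opposite parity, and first coordinates at least $\nu_1$. Thus $A(\rho)$ is not free when $\nu_1$ is large.

If $A(\tau)$ is free with a basis element of weight $k$, then $A(\tau\otimes\det)$ has a basis element of weight $252-k$. For $\lambda\ne0$, non-zero forms of shape $\lambda$ have weight at least $\lambda_1+4$ \cite[Theorem 9.1]{Ma}. Hence $\lambda_1\le122$.
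\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tau}(3)]
Let $\cV=\cE_\tau(k)$ with $k>\lambda_1+10$. By \eqref{eq:boundary} and Lemma \ref{lm:boundary}, the sheaf $\beta_*(\cV|_\partial)$ contains the direct image of a sum of copies of $\omega^{k+\lambda_1}(-\infty)$, with quotient supported at a point. So it has no higher cohomology, and by Proposition \ref{pr:saito} neither has $\beta_*\cV$. All local cohomology modules of $A(\tau)$ at $R_+$ therefore vanish in degrees above $\lambda_1+10$.

The Koszul complex $K_\bullet$ on the $t_i$ is generated in degrees at most $\sum_{i\in\mathbf w}i=242$, and $K_\bullet\otimes A(\tau)\simeq K_\bullet\otimes R\Gamma_{R_+}A(\tau)$. It follows that $\operatorname{Tor}^R_\bullet(A(\tau),\bC)$ vanishes in degrees above $252+\lambda_1$.
\end{proof}

Let $\Sym^j_0$ be the traceless part of $\Sym^j\bC^{10}$. For these representations the boundary can have non-zero $H^1$. The following lemma will show that such classes do not extend to $\Mbar$.

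\begin{lemma}\label{lm:H1}
Let $\cV=\cE_\tau(k)$, where $\tau=\Sym^j_0$ and $j\ge2$. The composite
\[
 H^1(C,\omega^{k+j}(-\infty))\to H^1(\partial,\cV)\to H^2(\Mbar,\cV(-\partial))
\]
is injective.
\end{lemma}

\begin{proof}
The source vanishes unless $k+j\le2$, so we may assume $k-j<0$. Let $Y$ be the blow-up of $X(3)\times X(3)$ at the pairs of cusps. The Coxeter fan divides the positive quadrant of $U\subset P$ along its diagonal, so the sublattice $U\perp U\subset Q$ defines a morphism $Y\to\Xbar$. The pull-back of $\partial_0$ is the exceptional divisor. The pull-back of $\partial_1$ is the strict transform of $X(3)\times\infty+\infty\times X(3)$. On $Y$ one has
\[
 \cL=\omega\boxtimes\omega,\qquad
 \cE=(\omega\boxtimes\omega^{-1})\oplus(\omega^{-1}\boxtimes\omega)\oplus(E_8\otimes\cO),
\]
so $\cV|_Y$ has direct summands $\cN=\omega^{k+j}\boxtimes\omega^{k-j}$ and $\cN'=\omega^{k-j}\boxtimes\omega^{k+j}$.

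A class $\xi$ in the source gives a class on $\partial_1$ with values in the line subbundle $\tau^\fu\otimes\omega^{k+j}$. This subbundle is $\cN$ along $X(3)\times\infty$ and $\cN'$ along $\infty\times X(3)$. Pull back the image of $\xi$ to $Y$, and project it to
\[
 H^2(Y,\cN(-\partial))=H^1(X(3),\omega^{k+j}(-\infty))\otimes H^1(X(3),\omega^{k-j}(-\infty)).
\]
Only $X(3)\times\infty$ contributes, and the result is $\pm\xi\otimes\delta(c)$. Here $c$ is a non-zero section of $\omega^{k-j}|_\infty$, and $\delta$ is the connecting map for restriction to the cusps. Since $H^0(X(3),\omega^{k-j})=0$, one has $\delta(c)\ne0$.
\end{proof}

\section{Automorphic representations of small weight}\label{sc:aut}

Let $\Lambda$ be $P$ or $Q$, and $n$ its rank. The infinitesimal character of a representation of $SO(\Lambda\otimes\mathbb R)$ has eigenvalues $\pm x_1,\dots,\pm x_{n/2}$. These will be integers, and we call the $|x_i|$ the \emph{entries}. We use the following three results.

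\smallskip
\noindent\textbf{(A)} (Chen and Zou \cite[Theorem 2.1]{CZ}.)
A discrete automorphic representation $\pi$ of $SO(\Lambda)$ of level one has a parameter $\psi=\bigoplus_i\pi_i[d_i]$. The \emph{blocks} $\pi_i[d_i]$ are distinct, $\pi_i$ is a self-dual cuspidal representation of $GL_{n_i}$ of level one, and $\sum n_id_i=n$. The representation $\pi_i$ is orthogonal if $d_i$ is odd and symplectic if $d_i$ is even. The infinitesimal character of $\pi$ and almost all of its Satake parameters are those of the sum of the twists $\pi_i|\cdot|^{(d_i-1)/2-m}$, $0\le m<d_i$. We write $[d]$ for the \emph{trivial block} $1[d]$.

(The level one forms on $O(\Lambda)$ and $SO(\Lambda)$ coincide. In \cite{CZ}, $\psi$ is obtained by removing a trivial block from the parameter of a stable range theta lift to a symplectic group. That lift has level one, and its infinitesimal character is that of $\pi$ together with that of the removed block. This gives the assertions on the level and the infinitesimal character.)

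\smallskip
\noindent\textbf{(B)} (Chenevier and Lannes \cite[Theorem F]{CL}.)
If all entries are at most $11$, then each $\pi_i$ is one of
\[
 1,\quad\Sym^2\Delta_{11},\quad\Delta_w\ (w=11,15,17,19,21),\quad
 \Delta_{19,7},\ \Delta_{21,5},\ \Delta_{21,9},\ \Delta_{21,13}.
\]
Here $\Delta_w$ comes from the elliptic cusp form of weight $w+1$ and has eigenvalues $\pm w/2$, while $\Delta_{w,v}$ has eigenvalues $\pm w/2,\pm v/2$. Both are symplectic. The entries of a symplectic block $\pi_i[d_i]$ thus form one or two \emph{segments} of $d_i$ consecutive integers, centered at $w/2$ and $v/2$. The block $\Sym^2\Delta_{11}[1]$ has eigenvalues $0,\pm11$, and we assign to it the segment $\{11\}$. The root numbers are $\varepsilon(\Delta_w)=(-1)^{(w+1)/2}$ and $\varepsilon(\Delta_{w,v})=(-1)^{(w+v+2)/2}$. The latter is $1$ in all four cases. The root number of a product of two symplectic representations is $1$.

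\smallskip
\noindent\textbf{(C)} (Ta\"ibi \cite[Theorem 4.0.1 and Section 3.2]{Ta}.)
Let $\Lambda=Q$, and assume that the entries are distinct and at most $11$. Then $\pi_\infty$ lies in the Adams--Johnson packet of $\psi$. It is cohomologically induced from a character of a Levi subgroup
\begin{equation}\label{eq:levi}
 \prod_\alpha U(p_\alpha,q_\alpha)\times SO(2p_0,2q_0),\qquad q_0+\sum_\alpha q_\alpha=1,
\end{equation}
with one unitary factor of rank $p_\alpha+q_\alpha=|\alpha|$ for each segment $\alpha$. For every symplectic block $\pi_i[d_i]$, the multiplicity formula requires
\begin{equation}\label{eq:sign}
 \prod_{\alpha\text{ in }\pi_i[d_i]}(-1)^{(p_\alpha-q_\alpha)/2}
 =\prod_{j\ne i}\varepsilon(\pi_i\times\pi_j)^{\min(d_i,d_j)}.
\end{equation}
The right-hand side is Arthur's character. The left-hand side is the character of $\pi_\infty$, which compares the signs of the definite planes in a segment with alternating signs. The finite places contribute $1$. Compare \cite[Theorem 8.5.8]{CL} for definite groups.

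\begin{lemma}\label{lm:blocks}
Let $\lambda$ be small, and let $\psi$ be as in (B). Then $\psi$ has at most one non-trivial block whose entries all lie in $\ell(\lambda)$, and such a block is $\Delta_{11}[2]$ or $\Delta_{15}[2]$.
\end{lemma}

\begin{proof}
The elements of $\ell(\lambda)$ are bounded by $10,7,6,3,2$ respectively. This excludes $\Sym^2\Delta_{11}$. A symplectic block has the entries $(w\pm1)/2$, so $w\le15$. The blocks $\Delta_w[d]$ with $d\ge4$, and the sum $\Delta_{11}[2]\oplus\Delta_{15}[2]$, have at least four distinct entries greater than $3$.
\end{proof}

Two cases fall outside (C): the group $SO(P)$, and repeated entries. We treat them by two successive theta lifts.

\begin{lemma}\label{lm:theta}
Let $w\in\{11,15,19\}$ and $(b,b')\in\{(5,1),(7,1),(5,3)\}$. No cuspidal representation of $SO(\Lambda)$ has parameter $\Delta_w[2]\oplus[b]\oplus[b']$.
\end{lemma}

\begin{proof}
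Suppose that $\pi$ has this parameter, and extend it to a cuspidal representation of $O(\Lambda)$. Its partial standard $L$-function is the product of $L^S(s+\frac12,\Delta_w)L^S(s-\frac12,\Delta_w)$ and the shifted zeta functions given by $[b]$ and $[b']$. It has a pole at $s=(b+1)/2=n/2-g$, where $2g+1=4+b'$. By \cite[Theorem 1.1]{GJS}, a pole at this point implies that a twist of $\pi$ by a sign character has a non-zero theta lift to $Sp_{2g}$.

Recall that the first non-zero lift in a tower is cuspidal, and that the Satake parameters on the two sides differ by a trivial block \cite{Ral}. A non-zero lift to a smaller symplectic group would give a Satake eigenvalue $p^{(b+1)/2}$ of $\pi$, which Deligne's bound for $\Delta_w$ excludes. We thus obtain a cuspidal representation $\pi'$ of $Sp_{2g}$ with the Satake parameters of $\Delta_w[2]\oplus[b']$.

The cusp forms $\eta^{24}$, $E_4\eta^{24}$, $E_4^2\eta^{24}$ are positive on the imaginary axis, so $L(\frac12,\Delta_w)\ne0$. Hence $L^S(s,\pi')$ has a pole at $s_0=(b'+1)/2$, also when $b'=1$. By \cite[Theorem 7.2.5]{KR}, this implies that $\pi'$ has a non-zero theta lift to the orthogonal group of a quadratic space of dimension $2g+2-2s_0=4$ and trivial discriminant. This is again a first occurrence, since $\pi'$ has no Satake eigenvalue $p^{(b'+1)/2}$. So the lift is cuspidal, with the Satake parameters of $\Delta_w[2]$.

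The spin group of this space is $D^1\times D^1$, where $D^1$ is the norm one group of a quaternion algebra $D$ over $\mathbb Q$. We obtain a cuspidal representation of $D^1\times D^1$ such that, at almost every prime, one factor is trivial and the other has the parameter of $\Delta_w$. By strong approximation, one factor is globally trivial. Cuspidality then forces $D$ to be a division algebra. Applying the Jacquet--Langlands correspondence and multiplicity one for $SL_2$ \cite{Ram} to the other factor, we find that a twist of $\Delta_w$ comes from $D^\times$. This is impossible, since $D$ ramifies at some finite prime, where every twist of $\Delta_w$ is a principal series.
\end{proof}

\begin{lemma}\label{lm:residual}
Let $w\in\{11,15\}$ and $b'\in\{1,3\}$. No discrete representation of $SO(\Lambda)$ of level one has parameter $\Delta_w[2]\oplus[5]\oplus[b']$.
\end{lemma}

\begin{proof}
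The entries lie in $\ell(\lambda)$ for $\lambda=(2,2)$ or $(4,4)$. By Lemma \ref{lm:theta}, the representation would be residual. Its cuspidal support would include a level one cuspidal representation of $SO(E_8)$ or $SO(P)$, whose entries are among the given ones.

For $SO(E_8)$ the entries are distinct, so the highest weight is some $\lambda^{(i)}$. Automorphic forms of level one on this group are $SW_8$-invariants, and Lemma \ref{lm:E8} excludes them. For $SO(P)$ one of the entries is at least $5$, and so belongs to a non-trivial block. Lemma \ref{lm:blocks} leaves only $\Delta_w[2]\oplus[5]\oplus[1]$, which Lemma \ref{lm:theta} excludes.
\end{proof}

\begin{proposition}\label{pr:W}
If $\tau$ has small shape $\lambda\ne0$, then $H^i(W,\tau)=0$ for $0\le i\le7$.
\end{proposition}

\begin{proof}
It suffices to treat $SW$. The case $i=0$ follows from Zariski density. The hyperbolic orbifold of $SW$ has one cusp, with cohomology $H^i(\fu,\tau)^{SW_8}$. This vanishes for $1\le i\le7$ by Lemma \ref{lm:E8}. A non-zero class in these degrees therefore comes from cohomology with compact support, and is represented by a square-integrable harmonic form. By \cite{BG}, it gives a level one discrete representation of $SO(P)$ with entries $\ell(\lambda)$. The entry $\lambda_1+4\ge5$ belongs to a non-trivial block. By Lemma \ref{lm:blocks}, the parameter is $\Delta_w[2]\oplus[5]\oplus[1]$ with $w\in\{11,15\}$. This contradicts Lemma \ref{lm:residual}.
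\end{proof}

Let $G_0$ be the identity component of $O(Q\otimes\mathbb R)$. Let $K=SO(2)\times O(10)$ be the stabilizer of a point $o\in\cD$, and $K_0$ its identity component. Write $\fg=\mathfrak{so}(V)=\fp^+\oplus\mathfrak k\oplus\fp^-$ and $\fq=\mathfrak k\oplus\fp^-$. The fiber $\cV_o$ of an automorphic bundle is a $(\fq,K)$-module.

\begin{proposition}\label{pr:discrete}
Let $\cV=\cE_\tau(k)$, where $\tau$ has small shape $\lambda$ with $\lambda_1\ge2$. Let $\pi$ be a level one discrete representation of $SO(Q)$, and $\pi_0$ an irreducible $(\fg,K_0)$-submodule of $\pi_\infty$. Suppose that $H^q(\fq,K_0;\pi_0\otimes\cV_o)\ne0$ for some $1\le q\le7$. Then
\[
 \lambda=(j),\qquad j\in\{3,5\},\qquad k=j+10,\qquad q=1,\qquad
 \psi=\Delta_{2j+9}[2]\oplus[7]\oplus[1],
\]
and $\pi_0$ is generated by a holomorphic modular form of shape $(j+1)$ and weight $j+9$.
\end{proposition}

\begin{proof}
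By the Casselman--Osborne lemma, the entries of $\pi$ are the elements of $\ell(\lambda)$ together with $a=|k-5|$. The entry $\lambda_1+4\ge6$ belongs to a non-trivial block.

Suppose first that $a\in\ell(\lambda)$. By Lemma \ref{lm:blocks}, the parameter is $\Delta_w[2]\oplus[7]\oplus[1]$ or $\Delta_w[2]\oplus[5]\oplus[3]$, with $w\in\{11,15\}$. The first has no repeated entry, and Lemma \ref{lm:residual} excludes the second.

Thus the entries are distinct. The Hodge decomposition (see \cite[Section 4]{Ha}) shows that $\pi_0$ has non-zero $(\fg,K_0)$-cohomology, with coefficients in a finite-dimensional representation, of a type $(p,q)$ such that $a$ is in position $\min(p,10-p)+1$ in the decreasing list of entries. By Vogan and Zuckerman \cite{VZ}, $\pi_0$ is cohomologically induced from a subgroup of the form \eqref{eq:levi}, whose factors divide the entries into strings of consecutive integers. Call the factor with $q_\alpha=1$ or $q_0=1$ \emph{distinguished}, and let it occupy the positions $r+1,\dots,r+d$. Up to conjugation, the Hodge types are
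\begin{equation}\label{eq:types}
\begin{aligned}
 &(11-r-d+m,\ r+m),&&0\le m<d,&&\text{if this factor is unitary},\\
 &(r+m,\ r+m),&&0\le m\le10-2r,&&\text{if it is orthogonal}.
\end{aligned}
\end{equation}
In both cases $a$ belongs to the distinguished factor. If this factor is $U(0,1)$ and $r=0$, then $q\in\{0,10\}$, which we have excluded. Hence $a\le\lambda_1+5\le11$, so (B) and (C) apply, and we may take the Levi subgroup given by (C). The same observation excludes $\Sym^2\Delta_{11}$, whose entry $11$ would have to be $a$.

A symplectic block not containing $a$ is $\Delta_{11}[2]$ or $\Delta_{15}[2]$, with factor $U(2,0)$. For such a block, \eqref{eq:sign} reads $-1=1$. So there is exactly one symplectic block, and it contains the distinguished factor. We go through its possible dimensions.
\begin{itemize}
\item In dimension $12$ it is $\Delta_w[6]$. All entries are then at least $3$, contrary to $\lambda_5\le2$.
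\item In dimension $8$ the other blocks are $[3]\oplus[1]$. The factors of the block are $U(3,1)$ or $U(1,1)\times U(2,0)$, so the left-hand side of \eqref{eq:sign} is $-1$. The right-hand side is $\varepsilon(\Delta_w)^4$ or $\varepsilon(\Delta_{w,v})^3$, and both equal $1$.
\item In dimension $4$ one has $\psi=\Delta_w[2]\oplus[7]\oplus[1]$, with factor $U(1,1)$. Then \eqref{eq:sign} gives $\varepsilon(\Delta_w)=1$, so $w=2j+9$ with $j\in\{1,3,5\}$.
\end{itemize}
In the last case, \eqref{eq:types} and $1\le q\le7$ show that the Hodge types of $\pi_0$ are $(10,1)$ and $(9,0)$. The first corresponds to shape $(j)$ and weight $j+10$, so $\lambda=(j)$ and $j\ne1$. The second corresponds to a holomorphic form of shape $(j+1)$ and weight $j+9$.
\end{proof}

\section{Vanishing and freeness}\label{sc:vanishing}

\begin{proposition}\label{pr:vanishing}
If $\tau$ has small shape $\lambda$ with $\lambda_1\ge2$, then $H^i(\bM,\cE_\tau(k))=0$ for $1\le i\le7$ and all $k$.
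\end{proposition}

\begin{proof}
Set $\cV=\cE_\tau(k)$. By \eqref{eq:boundary}, Lemmas \ref{lm:boundary} and \ref{lm:E8}, and Proposition \ref{pr:W}, one has for $i\le7$
\begin{equation}\label{eq:Hboundary}
 H^i(\partial,\cV)=
 \begin{cases}H^i(C,\omega^{k+j}(-\infty))&\text{if }\tau=\Sym^j_0,\\0&\text{otherwise}.\end{cases}
\end{equation}
Together with Lemma \ref{lm:H1}, this shows that $H^i(\Mbar,\cV(-\partial))\to H^i(\Mbar,\cV)$ is surjective for $1\le i\le7$. By Harris \cite[Theorem 5.3]{Ha}, every class in the image of this map is represented by a square-integrable automorphic form. That is, it comes from the groups $H^i(\fq,K_0;\pi_0\otimes\cV_o)$ with $\pi$ discrete of level one.

Let $\cC$ be the space of $K_0$-finite smooth functions on $S\Gamma\backslash G_0$. The Dolbeault isomorphism identifies $H^i(\fq,K_0;\cC\otimes\cV_o)$ with $H^i([\cD/S\Gamma],\cV)$, which contains $H^i(\bM,\cV)$ as a direct summand. It remains to show, in the situation of Proposition \ref{pr:discrete}, that $\pi_0\subset\cC$ induces the zero map on $H^1$. We do this by expressing $\pi_0$ in terms of $t_4$. Put $m=j+1\in\{4,6\}$.

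\emph{Step 1.} The space of modular forms for $S\Gamma$ of shape $(m)$ and weight $m+8$ has dimension at most one. Indeed, a non-zero cusp form in it would give a cuspidal representation with the same archimedean constituent $\pi_0$. Its parameter would be $\Delta_{2j+9}[2]\oplus[7]\oplus[1]$ by Proposition \ref{pr:discrete}, contrary to Lemma \ref{lm:theta}. So restriction to $\partial$ is injective. By \eqref{eq:Hboundary} its target is the one-dimensional space of elliptic cusp forms of weight $16$ or $20$.

\emph{Step 2.} Let $N(k)\cong\Sym\fp^+$ be the scalar generalized Verma module of weight $k$. There is an exact sequence
\[
 0\to N(6)\to N(4)\to L\to0,
\]
where the submodule is generated by the quadratic form, $N(6)$ is simple, and $L$ is simple and unitary \cite{Wa}. There is no modular form of weight $6$, so $t_4$ generates a copy of $L$ in $\cC$.

Let $v\in L$ be the generator, $\xi\in\fp^+$ an isotropic vector, and $y\in\fp^-$. With a suitable normalization of the pairing, $y\xi^rv=r(r+3)(y,\xi)\xi^{r-1}v$. Hence $\fp^-$ kills the vectors
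\[
 \sum_{r=0}^m(-1)^r\binom{m+3}{r}\binom{m+3}{m-r}\,\xi^rv\otimes\xi^{m-r}v\ \in L\otimes L.
\]
Their images under the multiplication $L\otimes L\to\cC$ constitute a modular form of shape $(m)$ and weight $m+8$. The restriction of $t_4$ to the boundary is non-zero \cite[Section 3]{HU}, so we may normalize it to be $E_4$. Then our form restricts to the Rankin--Cohen bracket $[E_4,E_4]_m$, whose coefficient of $q$ is $480\binom{m+3}{3}\ne0$. By Step 1, this form generates $\pi_0$. The unitary admissible module $L\otimes L$ is semisimple, so $\pi_0\to\cC$ factors through $L\otimes L$.

\emph{Step 3.} The dual $N'$ of $N(4)$ in the category $\cO$ is an extension $0\to L\to N'\to N(6)\to0$. Shapiro's lemma, \eqref{eq:HU} and Corollary \ref{cr:criterion} give
\[
 \Ext^1_{(\fg,K_0)}(N(6),\cC)=H^1([\cD/S\Gamma],\cL^6)=0.
\]
So $L\to\cC$ extends to $N'$, and $\pi_0\to\cC$ factors through $N'\otimes L$. As a $\fp^-$-module, $N'$ is a polynomial ring on which $\fp^-$ acts by partial derivatives, so it has no higher cohomology. Since $L$ is a union of finite-dimensional nilpotent $\fp^-$-modules, the same holds for $N'\otimes L$. Therefore $H^1(\fq,K_0;N'\otimes L\otimes\cV_o)=0$, as required.
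\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tau}(1)]
For $\lambda_1\ge2$, apply Proposition \ref{pr:vanishing} to $\tau$ and $\tau\otimes\det$, and use Corollary \ref{cr:criterion}. If $\lambda_1\le1$, then $\tau=\bigwedge^p\bC^{10}$ with $0\le p\le10$, and $\cE_\tau(p)=\Omega^p_\bM$. Solomon's theorem on invariant differential forms \cite{So} gives $\beta_*\Omega^p_\bM=\Omega^p_\bP$ outside $B$. For $p\ge1$, the module of twisted sections of $\Omega^p_\bP$ is the $(p+1)$-st syzygy module in the Koszul resolution of $R/R_+$. It is free only for $p=10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Dolbeault forms on $\cD$ which are invariant under all real isometries preserving $\cD$ define maps
\[
 \varphi^i_\cV\colon H^i(\fq,K;\cV_o)\to H^i(\bM,\cV),
\]
compatible with long exact sequences. If $\cV$ is irreducible, the source is zero unless $\cV=\Omega^i_\bM$. In that case it is spanned by the $i$-th power of the K\"ahler form, which represents $c_1(\cL)^i$.

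For $1\le i\le7$, the preceding proof gives $H^i(\bM,\Omega^p_\bM(k))=H^i(\bP,\Omega^p_\bP(k))$. This is $\bC\,c_1(\cL)^i$ if $(p,k)=(i,0)$, and zero otherwise. Together with Proposition \ref{pr:vanishing}, it follows that $\varphi^i_\cV$ is bijective for $1\le i\le7$ whenever $\cV$ is irreducible of small shape.

Consequently $\varphi^i_\cV$ is surjective for $1\le i\le6$ whenever all irreducible subquotients of $\cV$ have small shape. To see this, take an irreducible subbundle $\cV'$. The map $\varphi^i_{\cV/\cV'}$ is surjective by induction on the length, $\varphi^i_{\cV'}$ is surjective, and $\varphi^{i+1}_{\cV'}$ is injective, so the four lemma applies.

If $\rho$ is small, then by \eqref{eq:branch} this holds for $\cV=\cV_\rho(k)$. By Bott \cite{Bo}, the source of $\varphi^i_\cV$ is the $O(V)$-invariant part of $\rho\otimes H^i(\check\cD,\cO(-k))$, where $\check\cD$ is the ten-dimensional quadric. This vanishes for $0<i<10$. Thus $H^i(\bM,\cV_\rho(k))=0$ for $1\le i\le6$, and likewise for $\rho\otimes\det$. Corollary \ref{cr:criterion} shows that $A(\rho)$ is free, and Lemma \ref{lm:det} gives the sum of the weights.
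\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:main}]
A shape with at most six boxes, or with at most two columns, is small. This gives the freeness assertions. For $m\ge7$, both $V^{\otimes m}$ and $\Sym^mV$ have a summand of shape $(m)$, whose restriction to $O(10)$ contains the shape $(7)$. For $r\ge3$, the representation $(\bigwedge V)^{\otimes r}$ has a summand of shape $(3,3,3,3)$. Proposition \ref{pr:nonfree} applies to these summands, and a graded direct summand of a free module is free.
\end{proof}

\begin{remark}\label{rm:65}
The module $A(\tau)$ is also free for the non-small shape $\lambda=(6,5)$. None of the $\lambda^{(i)}$ occurs in \eqref{eq:table}. Moreover $\ell(\lambda)=\{10,8,2,1,0\}$, and one additional entry is not enough to place both $10$ and $8$ in segments of even length. So no parameter arises in the proofs of Propositions \ref{pr:W} and \ref{pr:discrete}, and the first paragraph of the proof of Proposition \ref{pr:vanishing} gives the required vanishing.
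\end{remark}

\section{Generators and the discriminant}\label{sc:explicit}

The two parts of Theorem \ref{th:explicit} are analogues of results of Solomon \cite{So} and of Reiner and Shepler \cite{RS} on finite reflection groups.

\begin{proof}[Proof of Theorem \ref{th:explicit}]
The inclusion $v_{-2}\colon\Dt\to V$ is a modular form of weight $-1$. The bilinear form gives an exact sequence
\[
 0\to\cO\,v_{-2}\to V\otimes\cO\to\Omega^1_{\Dt}\to0
\]
on $\Dt$. Since $H^1(\bM,\cL^{i+2})=0$, each $dt_i$ lifts to a form $v_i\in A_{i+1}(V)$. The exterior product of the twelve forms $v_i$ is non-zero, because the $t_i$ are algebraically independent. Its weight is $-1+242+11=252$, so it is a constant multiple of $s_{252}$. The Gram determinant is then a constant multiple of $s_{252}^2=\Delta_T$. For $p\ge1$, the determinant of the $p$-fold products of the $v_i$ is a constant times the $\binom{11}{p-1}$-th power of $s_{252}$. Since $m(\bigwedge^pV)=\binom{11}{p-1}$, these products are a basis by Lemma \ref{lm:det}.

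Now let $M=A(V)$, embed it in its dual $M^*$ by the bilinear form, and set $N=M^*/M$. In the notation of \eqref{eq:local}, the modules $M$ and $M^*$ have local bases $\{e_a,\zeta e'\}$ and $\{e_a,\zeta^{-1}e'\}$. So an equivariant meromorphic endomorphism of $V\otimes\cO$ is holomorphic exactly when it preserves both $M$ and $M^*$. As $M^*$ is free, we obtain an exact sequence
\begin{equation}\label{eq:VV}
 0\to M\otimes M=\Hom_R(M^*,M)\to A(V\otimes V)\to\End_R(N)\to0.
\end{equation}

The module $N$ is the cokernel of the Gram matrix, so it is maximal Cohen--Macaulay of rank one on the hypersurface $H=\{\Delta_T=0\}\subset\bC^{11}$. In codimension one, $H$ has only nodes and cusps, coming from stabilizers of type $A_1\times A_1$ and $A_2$. At such a point the $v_i$ take values in the ten-dimensional fixed space of the stabilizer, so $N$ is not invertible. A non-invertible torsion-free module of rank one on a node or a cusp is isomorphic to the normalization. Since $\End_R(N)$ satisfies Serre's condition $S_2$, it is the coordinate ring of the normalization of $H$.

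By \cite[Sections 3 and 6]{HU}, the $t_i$ can be chosen so that $H$ is the discriminant of
\[
 f=y^3+(t_4x^4+t_{10}x^3+t_{16}x^2+t_{22}x+t_{28})y
  +x^7+t_{12}x^5+t_{18}x^4+\dots+t_{42},
\]
where $x$ and $y$ have weights $6$ and $14$. The locus $\{f=f_x=f_y=0\}$ is finite and birational over $H$. Its equations eliminate $t_{28}$, $t_{36}$ and $t_{42}$, so it is an affine space, and hence the normalization of $H$. Its Hilbert series is that of $R$ multiplied by
\[
 \frac{(1-u^{28})(1-u^{36})(1-u^{42})}{(1-u^6)(1-u^{14})}=u\,a(u)(1-u^{42}).
\]
The module $A(V\otimes V)$ is free by Corollary \ref{cr:main}. By \eqref{eq:VV}, the generating function of the weights of a basis is $a(u)^2+u\,a(u)(1-u^{42})$, as claimed.
\end{proof}

\end{document}
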